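\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}
\title[Rupture steady states in arbitrary domains]{On rupture steady states of thin film equations in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha>1$ and $N\geq2$. We study nonnegative solutions of the Neumann problem for
\[
\Delta h=\frac1\alpha h^{-\alpha}-p\quad\text{in }\Omega\subset\R^N
\]
which vanish somewhere. Jiang and Ni showed that, for a given pressure $p$, a radial solution of this kind exists only in a discrete family of balls. We prove that in every bounded smooth domain, and for every $p>0$, there is a continuous weak rupture solution with finite energy and average thickness $\bar h$ if and only if $\alpha p\bar h^{\alpha}>1$. Its rupture set can be given any Hausdorff dimension in $(N-2,N-2+\frac2{\alpha+1}]$, so the known upper bound for this dimension is attained. We also show that the $L^1$ closure of the set of weak rupture solutions is the set of all subsolutions.
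\end{abstract}
\maketitle

\section{Introduction}

In the lubrication approximation, the thickness $h$ of a viscous film subject to surface tension and van der Waals attraction obeys
\[
h_t=\nabla\cdot(h^3\nabla p),\qquad p=\tfrac13h^{-3}-\Delta h;
\]
see \cite{ODB}. At equilibrium the pressure $p$ is constant. If the film meets the wall of its container at a right angle, one arrives at the case $N=2$, $\alpha=3$ of
\begin{equation}\label{main}
\begin{cases}
\Delta h=f(h)-p&\text{in }\Omega,\\
\partial h/\partial\nu=0&\text{on }\partial\Omega,
\end{cases}
\qquad f(h)=\frac1\alpha h^{-\alpha}.
\end{equation}
The associated energy is
\[
E(h)=\int_\Omega\Big(\frac12|\nabla h|^2-\frac{h^{1-\alpha}}{\alpha(\alpha-1)}\Big).
\]
Throughout, $\Omega\subset\R^N$ is a bounded smooth domain, $N\geq2$, $\alpha>1$, $p>0$, and
\[
\xi=(\alpha p)^{-1/\alpha},\qquad\beta=\frac2{\alpha+1}\in(0,1).
\]

We call a nonnegative $h\in C(\Ob)\cap H^1(\Omega)$ a \textit{weak solution} of \eqref{main} if $h^{-\alpha}\in L^1(\Omega)$ and
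\begin{equation}\label{weak}
\int_\Omega\nabla h\cdot\nabla\phi+(f(h)-p)\phi=0\qquad\text{for all }\phi\in C^1(\Ob).
\end{equation}
By approximation we may take $\phi=h$, which gives
\begin{equation}\label{energy}
\int_\Omega|\nabla h|^2+\frac1\alpha\int_\Omega h^{1-\alpha}=p\int_\Omega h.
\end{equation}
Thus weak solutions have finite energy. The \textit{rupture set} is $\Sigma=\{x\in\Omega:h(x)=0\}$, and $h$ is a \textit{rupture solution} if $\Sigma\neq\emptyset$.

Our starting point is the main theorem of H. Jiang and W.-M. Ni.

\begin{proposition}[\cite{JN}]\label{JN}
For each $p>0$ there are radii $R_1<R_2<\cdots$, with $R_{k+1}-R_k\to\pi(\alpha p)^{-\frac{1+\alpha}{2\alpha}}$, such that \eqref{main} has exactly one radial rupture solution in $B_R(0)$ if $R$ is one of the $R_k$, and none otherwise.
\end{proposition}

These solutions vanish only at the origin, where they are comparable to $|x|^\beta$. Radial rupture solutions for more general nonlinearities were found by Z. Guo, D. Ye and F. Zhou \cite{GYZ} and by H. Jiang and A. Miloua \cite{JM}. Nonradial point ruptures were constructed by Z. Guo and J. Wei \cite{GW} in $\R^N$ with $p=0$, and by Y. Li and Y. Zhang \cite{LZ} in a small ball with no boundary condition. For the Dirichlet problem for $\Delta h=\lambda h^{-\alpha}$ in a convex planar domain, J. D\'avila, K. Wang and J. Wei \cite{DWW} obtained a rupture solution for some value of $\lambda$. We know of no earlier existence result for rupture solutions of \eqref{main} in a general domain, or in a given ball at a general pressure.

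More is known about the size of $\Sigma$. Improving on H. Jiang and F. Lin \cite{JL}, L. Dupaigne, A. Ponce and A. Porretta \cite{DPP} and J. D\'avila and A. Ponce \cite{DP} proved, for weak and for finite energy solutions respectively, the Hausdorff dimension bound
\begin{equation}\label{bound}
\dim\Sigma\leq N-2+\beta .
\end{equation}
If a weak solution is in $C^{0,\beta}$ and is \textit{stationary}, that is, also critical under variations of the independent variable, then $\dim\Sigma\leq N-2$; see \cite{DWW} for $p=0$ and W. Wang and Z. Zhang \cite{WZ} in general. To our knowledge, no weak solution of the equation in \eqref{main} with $\dim\Sigma>N-2$ was known.

Our main result removes the restrictions on the domain and the pressure from the existence part of Proposition \ref{JN}. It also allows us to prescribe the average thickness $\bar h=|\Omega|^{-1}\int_\Omega h$ and the dimension of $\Sigma$.

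\begin{theorem}\label{T1}
Let $N\geq2$, $\alpha>1$, and let $\Omega\subset\R^N$ be any bounded smooth domain. Given $p>0$ and $\bar h>0$, problem \eqref{main} has a weak rupture solution with average $\bar h$ if and only if $\bar h>\xi$. In that case, for every
\[
s\in(N-2,\,N-2+\beta]
\]
there is such a solution which is H\"older continuous in $\Ob$, is positive and smooth in $\Ob\setminus\Sigma$, and whose rupture set $\Sigma$ is a Cantor set of Hausdorff dimension $s$.
\end{theorem}

In particular \eqref{bound} is optimal for all $N$ and $\alpha$. In the physical case every dimension in $(0,\frac12]$ occurs, in every container and at every positive pressure. When only the volume is prescribed, radial rupture solutions in the unit ball exist just for a sequence of values of $\bar h$ tending to zero \cite{JN}, whereas Theorem \ref{T1} gives rupture solutions for all $\bar h>0$.

The solutions can also be made to grow at the same rate as the radial ones.

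\begin{theorem}\label{T2}
For every $\bar h>\xi$ and $s<N-2+\beta$ there is a weak rupture solution $h\in C^{0,\beta}(\Ob)$ with average $\bar h$, such that $\dim\Sigma>s$ and, for some constant $K$,
\[
K^{-1}\dist(x,\Sigma)^\beta\leq h(x)\leq K\dist(x,\Sigma)^\beta\quad\text{in }\Ob .
\]
On the other hand, $\dim\Sigma<N-2+\beta$ for every weak rupture solution in $C^{0,\beta}(\Ob)$ which is positive on $\partial\Omega$.
\end{theorem}

Hence stationarity cannot be omitted from the dimension estimates of \cite{DWW,WZ}; see also Remark \ref{variable}.

Next we describe how many rupture solutions there are. A \textit{subsolution} is a nonnegative $v\in L^1(\Omega)$ with $v^{-\alpha}\in L^1(\Omega)$ such that $\int_\Omega v\Delta\phi\geq\int_\Omega(f(v)-p)\phi$ for all nonnegative $\phi\in C^2(\Ob)$ with $\partial\phi/\partial\nu=0$.

\begin{theorem}\label{T3}
The closure in $L^1(\Omega)$ of the set of weak rupture solutions of \eqref{main} is the set of all subsolutions. Every weak solution, including the constant $\xi$ and the solutions in Proposition \ref{JN}, is a strong $H^1$ limit of weak solutions with the same pressure whose rupture sets are Cantor sets of dimension $N-2+\beta$.
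\end{theorem}

All three theorems come from one construction. Call $\omega:(0,\infty)\to(0,\infty)$ \textit{admissible} if, for some $0<\gamma_1\leq\gamma_2<1$,
\begin{equation}\label{om1}
\lambda^{\gamma_2}\omega(r)\leq\omega(\lambda r)\leq\lambda^{\gamma_1}\omega(r)\qquad(r>0,\ 0<\lambda\leq1),
\end{equation}
and if
\begin{equation}\label{om2}
\omega(r)\geq r^\beta\quad(r\leq1),\qquad\int_0^1\frac{r\,dr}{\omega(r)^{\alpha+1}}=\infty .
\end{equation}

\begin{theorem}\label{T4}
Let $v\in C^2(\Ob)$ be positive, with $\Delta v>f(v)-p$ in $\Ob$ and $\partial v/\partial\nu=0$ on $\partial\Omega$. Let $\omega$ be admissible, put $\gamma=\liminf_{r\to0}\log\omega(r)/\log r$, and let $\eps_0>0$. Then \eqref{main} has a weak solution $h$, whose rupture set $\Sigma$ is a Cantor set and which is smooth in $\Ob\setminus\Sigma$, with the following properties.

(i) $\int_\Omega h=\int_\Omega v$ and $\|h-v\|_{L^1(\Omega)}<\eps_0$.

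(ii) For some $K$ and all $x,x'\in\Ob$, with the convention $\omega(0)=0$,
\[
K^{-1}\omega(\dist(x,\Sigma))\leq h(x)\leq K\omega(\dist(x,\Sigma)),\qquad|h(x)-h(x')|\leq K\omega(|x-x'|).
\]

(iii) $N-2+\gamma-\eps_0\leq\dim\Sigma\leq N-2+\gamma$. If $\omega(r)/r^\beta\to\infty$ as $r\to0$, then $\dim\Sigma=N-2+\gamma$.
\end{theorem}

\begin{remark}
We make no claim about the stability of these solutions. Whether \eqref{main} has, in every domain and for some $p$, a rupture solution with finitely many zeros is not decided here.
\end{remark}

The proof begins by replacing the defect $\Delta v-f(v)+p$ by many small point charges, as in the homogenization theory of D. Cioranescu and F. Murat \cite{CM}. Near each charge the resulting function is negative. We sweep the charge onto a level surface of small positive height, cut it into smaller point charges, and repeat. In each generation the term $f(h)$ absorbs a small fraction of the charge. The divergence of the integral in \eqref{om2} ensures that no charge is left on $\Sigma$.

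The closest earlier constructions concern harmonic functions. G. David, C. Jeznach and A. Julia \cite{DJJ} built planar Cantor sets whose Green function is comparable to a power of the distance, by adjusting a tree of point charges to its own potential. Y. Cai, C. Jeznach and X. Tolsa \cite{CJT} reached every dimension below one by placing many children on slightly deformed circles. Our trees are of the same type. The use of level surfaces, with masses and radii that vary from branch to branch, lets us work in every dimension and include the nonlinear term. Moving pieces of a Riesz measure to their centers of mass is a familiar device in the approximation of subharmonic functions \cite{Y}, and the formulation of Theorem \ref{T3} is modeled on the $h$-principles surveyed in \cite{DS}.

Section 2 contains the lemma which splits one charge. In Section 3 we iterate it, with prescribed densities in place of $f(h)$. In Section 4 a fixed point argument identifies these densities with $f(h)$ and proves Theorem \ref{T4}. Theorems \ref{T1}--\ref{T3} are deduced in Section 5.

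\section{Preliminaries}

In Sections 2--4, $v$ and $\omega$ are as in Theorem \ref{T4}. There are two small parameters: $\theta$ is chosen first, and then $\eps$. We put
\[
\ell=\log(1/\theta),\qquad\eta=\ell^{-2},\qquad q=2N .
\]
Positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $N$, $\alpha$, $p$, $\Omega$, $v$, $\gamma_1$ and $\gamma_2$. We write $B_r=B_r(0)$ and identify an integrable function with the measure it defines.

Let $\Gamma(x)=\Gamma(|x|)$ be the usual fundamental solution, with $\Delta\Gamma=\delta_0$. Thus $\Gamma'(r)=r^{1-N}/|S^{N-1}|$ and
\[
\Gamma(rs)-\Gamma(rt)=r^{2-N}(\Gamma(s)-\Gamma(t)).
\]
Let $G(x,z)$ be the Neumann function of $\Omega$. It is symmetric, and $G(\cdot,z)$ has mean zero, zero normal derivative and Laplacian $\delta_z-|\Omega|^{-1}$. We write $G[\Lambda](x)=\int G(x,z)\,d\Lambda(z)$. We use the classical estimate
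\begin{equation}\label{G}
|G(x,z)|+|\nabla_xG(x,z)|+|\nabla_zG(x,z)|\leq C|x-z|^{1-N},
\end{equation}
and the compactness of $G[\cdot]:L^q(\Omega)\to C^1(\Ob)$. The regular part $R(x,z)=G(x,z)-\Gamma(x-z)$ is symmetric, and $\nabla_xR$ is harmonic in $x$. So \eqref{G} and the maximum principle give
\begin{equation}\label{R}
|\nabla_xR|+|\nabla_zR|\leq C\eps^{1-N}\quad\text{if }\dist(x,\partial\Omega)\geq\eps\text{ and }\dist(z,\partial\Omega)\geq\eps .
\end{equation}

Fix $\zeta_1,\dots,\zeta_M\in S^{N-1}$ at mutual distances at least $\theta$, such that every point of the sphere is within $\theta$ of one of them. When $N=2$ we take them equally spaced. Then $M\asymp\theta^{1-N}$. Let $V_1,\dots,V_M$ be the corresponding Voronoi partition of the sphere.

\begin{lemma}\label{split}
There is $\kappa=\kappa(N)\in(0,1)$ such that the following holds for small $\theta$, with constants depending only on $N$. Let $0\leq t\leq\eta$, let $0\leq\varphi\leq\theta1_{B_2}$, and let $U=\Gamma-\Gamma(1)+e$, where $e\in W^{2,q}(B_3)$ satisfies
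\[
e(0)=0,\qquad|\nabla e|\leq\eta,\qquad\|\Delta e\|_{L^q(B_3)}\leq\theta .
\]
Then there are points $y_i\in B_{5/4}$ and masses $\mu_i\asymp\theta^{N-1}$, $1\leq i\leq M$, depending continuously on $(e,t,\int\varphi)\in C^1(\overline{B_3})\times\R^2$, such that
\[
\tau=\varphi+\sum_i\mu_i\delta_{y_i}-\delta_0
\]
has total mass zero and the following statements hold.

(i) $|y_i-y_k|\geq4\kappa\theta$ for $i\neq k$. If $N=2$, then $M\mu_i=1+O(\eta)$. For all $y\in\R^N$,
\begin{equation}\label{sum}
\sum_{i:\,|y-y_i|\geq\kappa\theta}\mu_i|y-y_i|^{1-N}\leq C\ell .
\end{equation}

(ii) $|\int\phi\,d\tau|\leq C\theta\|\nabla\phi\|_\infty+C\|\Delta\phi\|_\infty$ for all $\phi\in C^2(\overline{B_2})$.

(iii) In $B_3$ we have
\[
U+\Gamma*\tau=\max\{U,t\}-\sum_i\mu_i\big(\Gamma(\kappa\theta)-\Gamma(\cdot-y_i)\big)_++O(\theta).
\]
Moreover $\max\{U,t\}=t+O(\theta)$ in each $B_{\kappa\theta}(y_i)$, and $\Gamma*\tau=O(\theta)$ in $B_3\setminus B_2$.
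\end{lemma}

\begin{proof}
The radial derivative of $U$ is at least $c$ in $B_3\setminus\{0\}$. Hence $D=\{U<t\}$ is bounded by a radial graph $\{\varrho(\zeta)\zeta:\zeta\in S^{N-1}\}$ with $\|\varrho-1\|_{C^1}\leq C\eta$. Let $\mu=|\nabla U|\,dS$ on $\partial D$. In the variable $\zeta$, this measure has density $1+O(\eta)$ with respect to normalized surface measure. In particular
\begin{equation}\label{growth}
\mu(B_s(y))\leq Cs^{N-1}\qquad(y\in\R^N,\ s>0).
\end{equation}
By Green's formula, the function $Z=(t-U)1_D$ satisfies
\[
\Delta Z=\mu-\delta_0-1_D\Delta e\quad\text{in }\R^N.
\]
So $\mu(\partial D)=1+\int_D\Delta e=1+O(\theta)$.

Let $P_i$ be the part of $\partial D$ lying over $V_i$, let $y_i$ be the center of mass of $\mu|_{P_i}$, and put
\[
\mu_i=b\,\mu(P_i),\qquad b=\frac{1-\int\varphi}{\mu(\partial D)}=1+O(\theta).
\]
The assertions about the masses follow, and $P_i\subset B_{C_1\theta}(y_i)$ for a constant $C_1\geq1$. Continuity holds because $\varrho\in C^1$ depends continuously on $(e,t)$.

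For $i\neq k$ let $\mathbf n=(\zeta_i-\zeta_k)/|\zeta_i-\zeta_k|$. Then $\zeta\cdot\mathbf n\leq0$ on $V_k$ and $\zeta\cdot\mathbf n\geq0$ on $V_i$. On the cap $|\zeta-\zeta_i|<\theta/4$, which carries a fixed fraction of $\mu(P_i)$, we have $\zeta\cdot\mathbf n\geq\theta/4$. Thus $(y_i-y_k)\cdot\mathbf n\geq4\kappa\theta$ for a suitable $\kappa$. By \eqref{growth}, a ball of radius $s\geq\kappa\theta$ contains at most $C(s/\theta)^{N-1}$ of the $y_i$. Summation over dyadic annuli gives \eqref{sum}, and also
\begin{equation}\label{sum2}
\sum_{i:\,|y-y_i|\geq\theta}\theta^{N+1}|y-y_i|^{-N}\leq C\theta .
\end{equation}

Now write
\[
\tau=\Delta Z+\sum_i\tau_i'+\tau'',\qquad\tau_i'=\mu_i\delta_{y_i}-b\mu|_{P_i},\qquad\tau''=\varphi+1_D\Delta e+(b-1)\mu .
\]
Each $\tau_i'$ has mass zero and support of diameter $O(\theta)$. The measure $\tau''$ has mass zero and total variation $O(\theta)$. Since $\|Z\|_{L^1}\leq C$, this proves (ii).

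For (iii), note that $U+\Gamma*\Delta Z=U+Z=\max\{U,t\}$. Also $\Gamma*\tau''=O(\theta)$ in $B_3$, by H\"older's inequality and \eqref{growth}. The first moments of $\tau_i'$ vanish, so Taylor's formula gives
\[
|\Gamma*\tau_i'(y)|\leq C\theta^{N+1}|y-y_i|^{-N}\quad\text{if }|y-y_i|\geq2C_1\theta .
\]
These terms add up to $O(\theta)$ by \eqref{sum2}. For each of the boundedly many remaining $i$,
\[
\Gamma*\tau_i'(y)=\mu_i\big(\Gamma(y-y_i)-\Gamma(\kappa\theta)\big)-b\int_{P_i}\big(\Gamma(y-z)-\Gamma(\kappa\theta)\big)\,d\mu(z).
\]
The first term equals $-\mu_i(\Gamma(\kappa\theta)-\Gamma(y-y_i))_++O(\theta)$. In the second, the positive part of the integrand is $O(\theta^{2-N})$, and the integral of the negative part is at most $\int_0^{\kappa\theta}\mu(B_s(y))\Gamma'(s)\,ds\leq C\theta$. So the second term is $O(\theta)$, and the formula in (iii) follows. The last two assertions hold because $y_i$ is within $C_1\theta$ of $\{U=t\}$, and because $U>t$ in $B_3\setminus B_2$.
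\end{proof}

\section{Approximate Solutions}

Let $\{x_j\}_{j\in W_1}$ be a maximal $4\eps$-separated subset of $\{x\in\Omega:\dist(x,\partial\Omega)\geq2\eps\}$, and let $\{Q_j\}$ be the corresponding Voronoi partition of $\Omega$. For small $\eps$ we have $B_{2\eps}(x_j)\subset Q_j\subset B_{6\eps}(x_j)$. Define sets of words by
\[
W_{n+1}=\{wi:w\in W_n,\ 1\leq i\leq M\},\qquad W=\bigcup_{n\geq1}W_n .
\]
The words $wi$ are the children of $w$, and $w_k$ denotes the prefix of $w$ of length $k$.

Put $d_0=\min_{\Ob}(\Delta v-f(v)+p)>0$ and
\begin{align*}
X_0&=\big\{g_0\in L^q(\Omega):\|g_0-f(v)\|_{L^q(Q_j)}\leq\tfrac12d_0|Q_j|^{1/q}\text{ for all }j\big\},\\
X&=X_0\times\prod_{w\in W}\{\varphi_w\in L^q(B_2):0\leq\varphi_w\leq\theta\}.
\end{align*}
The functions $\varphi_w$ are extended by zero. In this section we fix a datum $(g_0,(\varphi_w))\in X$ and associate with it a function $h$. All estimates and smallness conditions are uniform in the datum.

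The charges of the first generation are
\[
m_j=\int_{Q_j}(\Delta v+p-g_0)\asymp\eps^N .
\]
Comparison with an integral shows that
\begin{equation}\label{topsum}
\sum_{j:\,|x-x_j|\geq\eps}m_j|x-x_j|^{1-N}\leq C\qquad(x\in\Ob).
\end{equation}
The measure $\Lambda_1=g_0-p+\sum m_j\delta_{x_j}$ has mass zero. Let $u_1=\bar v+G[\Lambda_1]$, where $\bar v$ is the average of $v$.

\begin{lemma}\label{first}
Outside $\bigcup_jB_\eps(x_j)$ we have $u_1=v+O(\eps)$. For each $j$ there is $r_j\in(0,\eps)$ such that
\begin{gather}
u_1(x)=m_j\big(\Gamma(x-x_j)-\Gamma(r_j)\big)+O(|x-x_j|)\quad\text{in }B_\eps(x_j),\label{u1}\\
m_j\big(\Gamma(\eps)-\Gamma(r_j)\big)=v(x_j)+O(\eps).\label{rj}
\end{gather}
\end{lemma}

\begin{proof}
With $F=\Delta v+p-g_0$ we have $\|F\|_{L^q(Q_j)}\leq C\eps^{N/q}$ and
\[
u_1(x)-v(x)=\sum_j\int_{Q_j}\big(G(x,x_j)-G(x,z)\big)F(z)\,dz .
\]
Let $x$ lie outside all the balls $B_\eps(x_j)$. Each point of $Q_j$ is joined to $x_j$ by a path in $\Omega$ of length $O(\eps)$. So, if $|x-x_j|$ exceeds a large multiple of $\eps$, the $j$th term is $O(\eps^{N+1}|x-x_j|^{1-N})$ by \eqref{G}. The boundedly many other terms are $O(\eps)$ by \eqref{G} and H\"older's inequality. Now \eqref{topsum} gives the first assertion.

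In $B_\eps(x_j)$, the gradient of $u_1-m_j\Gamma(\cdot-x_j)$ is bounded by $C$, by \eqref{G}, \eqref{R} and \eqref{topsum}. Let $b_j$ be the value of this function at $x_j$. Evaluation on $\partial B_\eps(x_j)$ gives $m_j\Gamma(\eps)+b_j=v(x_j)+O(\eps)>0$. We define $r_j$ by $m_j\Gamma(r_j)+b_j=0$.
\end{proof}

To a word with charge $m_w$, center $x_w$ and radius $r_w$ we attach a height, a slope, two balls and a function:
\begin{gather*}
H_w=m_wr_w^{2-N},\qquad S_w=m_wr_w^{1-N},\\
D_w=B_{2r_w}(x_w),\qquad\hat D_w=B_{\ell r_w}(x_w),\qquad T_w(x)=m_wr_w|x-x_w|^{1-N}.
\end{gather*}
By \eqref{rj},
\begin{equation}\label{sizes}
r_j\asymp\eps^{\frac N{N-2}},\ H_j\asymp1\quad(N\geq3);\qquad r_j\leq e^{-c/\eps^2},\ H_j\asymp\eps^2\quad(N=2).
\end{equation}
Since $\omega(r)\leq\omega(1)r^{\gamma_1}$ for $r\leq1$, we can take $\eps$ so small that
\begin{equation}\label{small}
\ell r_j\leq\eps\leq\theta,\qquad r_k\leq\theta H_j,\qquad\omega(r_j)\leq\theta^2H_j\qquad(j,k\in W_1).
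\end{equation}

Set $s_1=N-2+\gamma_1$ and $s_2=N-2+\gamma_2$, and define $\sigma>0$ by $(1+2\sigma)s_2=N-1$. The function
\[
\psi(r)=\theta^{-2}r^{N-2}\omega(r)
\]
is an increasing bijection of $(0,\infty)$. By \eqref{om1},
\begin{equation}\label{psi}
\lambda^{1/s_1}\psi^{-1}(m)\leq\psi^{-1}(\lambda m)\leq\lambda^{1/s_2}\psi^{-1}(m)\qquad(0<\lambda\leq1).
\end{equation}

We now describe the passage from one generation to the next. Its purpose is to keep $m_w$ comparable to $\psi(r_w)$. At stage $n$ we have
\[
\Lambda_n=g_0-p+\sum_{k<n}\sum_{w\in W_k}g_w+\sum_{w\in W_n}m_w\delta_{x_w},\qquad u_n=\bar v+G[\Lambda_n].
\]
For $w\in W_n$, the radius $r_w$ is defined, as in \eqref{u1}, by
\begin{equation}\label{radius}
u_n(x)-m_w\big(\Gamma(x-x_w)-\Gamma(r_w)\big)\to0\quad\text{as }x\to x_w .
\end{equation}
Thus
\[
U_w(y):=H_w^{-1}u_n(x_w+r_wy)=\Gamma(y)-\Gamma(1)+e_w(y),\qquad e_w(0)=0 .
\]
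Put
\begin{equation}\label{level}
\lambda_w=\min\Big\{\theta^{1+\sigma},\ \frac{\psi^{-1}(\theta^{N-1}m_w)}{\ell r_w}\Big\},\qquad t_w=\frac{\Gamma(\kappa\theta)-\Gamma(\lambda_w)}M .
\end{equation}
Apply Lemma \ref{split} to $U_w,t_w,\varphi_w$, and use the resulting $y_i,\mu_i$ to define
\[
x_{wi}=x_w+r_wy_i,\qquad m_{wi}=\mu_im_w,\qquad g_w(x)=m_wr_w^{-N}\varphi_w\Big(\frac{x-x_w}{r_w}\Big).
\]
The measure $\tau_w=g_w+\sum_im_{wi}\delta_{x_{wi}}-m_w\delta_{x_w}$ has mass zero, and
\[
u_{n+1}=u_n+\sum_{w\in W_n}G[\tau_w].
\]

\begin{proposition}\label{tree}
For small $\theta$ this procedure can be continued indefinitely. For every $n$ and every $w\in W_n$ the following hold.

(a) $\psi(r_w)\leq m_w$. If $w$ is a child of $z$, then $r_w\asymp\lambda_zr_z$.

(b) $|\nabla e_w|\leq\eta$ in $B_\ell$, and $\|\Delta e_w\|_{L^q(B_3)}\leq\theta$.

(c) $\sum_{z\in W_n\setminus\{w\}}T_z\leq\eta H_w$ in $\hat D_w$, and $|G[\tau_w]|\leq C\theta T_w$ in $\Ob\setminus D_w$.

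(d) For $y\in B_2$,
\[
\frac{u_{n+1}(x_w+r_wy)}{H_w}=\max\{U_w(y),t_w\}-\sum_i\mu_i\big(\Gamma(\kappa\theta)-\Gamma(y-y_i)\big)_++O(\theta).
\]
\end{proposition}

\begin{proof}
For $n=1$, (a) is contained in \eqref{small}. Suppose that the first $n$ generations are defined and satisfy (a). We prove (b)--(d) for generation $n$ and (a) for generation $n+1$. The constants obtained for (a) in Step 4 depend only on $N$ and $\gamma_1$, so they do not grow during the induction.

\textit{Step 1: scales.} For a word $z$ of length at most $n$, (a) and \eqref{psi} give
\begin{equation}\label{lambda}
\ell^{-1}\theta^{(N-1)/s_1}\leq\lambda_z\leq\theta^{1+\sigma}.
\end{equation}
Hence $\log(\kappa\theta/\lambda_z)\asymp\ell$ and $\theta\leq\theta^{N-1}\lambda_z^{2-N}\leq\ell^{N-2}\theta^{(N-1)\gamma_1/s_1}$. It follows that
\begin{equation}\label{t}
c\theta\ell\leq t_z\leq\eta ,
\end{equation}
and, whenever $zi$ has length at most $n$,
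\begin{equation}\label{ratios}
r_{zi}\leq C\theta^{1+\sigma}r_z,\qquad c\theta H_z\leq H_{zi}\leq\eta H_z,\qquad S_z\leq C\theta^\sigma S_{zi}.
\end{equation}
In particular
\begin{equation}\label{nest}
\hat D_{zi}\subset B_{\kappa\theta r_z}(x_{zi})\subset B_{3r_z/2}(x_z).
\end{equation}
So the balls $\hat D_z$ of one generation are disjoint. By \eqref{small} and \eqref{ratios}, all slopes are at least $1/\theta$.

\textit{Step 2: the influence of other branches.} Fix $w\in W_n$ and $x\in\hat D_w$. Let $I_0=W_1\setminus\{w_1\}$. For $1\leq k<n$, let $I_k$ consist of the children of $w_k$ other than $w_{k+1}$. By \eqref{topsum}, \eqref{sum} and \eqref{nest},
\begin{equation}\label{side}
\sum_{z\in I_0}m_z|x-x_z|^{1-N}\leq C,\qquad\sum_{z\in I_k}m_z|x-x_z|^{1-N}\leq C\ell S_{w_k}\quad(1\leq k<n).
\end{equation}
The measure $\Lambda_n-m_w\delta_{x_w}$ is the sum of $g_0-p$, the densities $g_{w_k}$ with $k<n$, and, for each $z\in\bigcup I_k$, a positive measure of mass $m_z$ carried by $D_z$. Every point of such a $D_z$ is at distance at least $|x-x_z|/2$ from $x$. Moreover $0\leq g_{w_k}\leq\theta S_{w_k}/r_{w_k}$, so that $|\nabla G[g_{w_k}]|\leq CS_{w_k}$. Therefore \eqref{G}, \eqref{R}, \eqref{ratios} and \eqref{side} give
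\[
|\nabla(u_n-m_w\Gamma(\cdot-x_w))(x)|\leq C+C\ell\sum_{k=1}^{n-1}S_{w_k}\leq C(\theta+\ell\theta^\sigma)S_w\leq\eta S_w .
\]
Of the measures just listed, only $g_0-p$ and the $g_{w_k}$ meet $\hat D_w$. Since $q=2N$,
\[
\|\Delta e_w\|_{L^q(B_3)}\leq\frac{Cr_w^{1/2}}{S_w}+C\theta\sum_{k=1}^{n-1}\frac{S_{w_k}}{S_w}\leq\theta .
\]
This proves (b). Together with \eqref{t}, it shows that Lemma \ref{split} applies.

Next, group the words of $W_n\setminus\{w\}$ according to their prefix in $\bigcup I_k$. From \eqref{side} and \eqref{ratios},
\[
\sum_{z\in W_n\setminus\{w\}}T_z(x)\leq C(C\theta^{1+\sigma})^{n-1}\max_{j\in W_1}r_j+C\ell\sum_{k=1}^{n-1}(C\theta^{1+\sigma})^{n-k}H_{w_k}.
\]
Here $\max r_j\leq\theta H_{w_1}$ and $H_{w_k}\leq(c\theta)^{k-n}H_w$. So the right side is at most $C(\theta+\ell\theta^\sigma)H_w\leq\eta H_w$. This is the first part of (c).

\textit{Step 3: the effect of one splitting.} If $|x-x_w|\geq3r_w$, apply Lemma \ref{split}(ii) to $\phi(y)=G(x,x_w+r_wy)$, whose Laplacian is $-r_w^2/|\Omega|$. Since $r_w\leq\theta$, we get
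\[
|G[\tau_w](x)|\leq Cm_w\big(\theta r_w|x-x_w|^{1-N}+r_w^2\big)\leq C\theta T_w(x).
\]
If $x=x_w+r_wy$ with $|y|<3$, and $\tau$ is the measure given by Lemma \ref{split}, then \eqref{R} yields
\begin{equation}\label{self}
|G[\tau_w](x)-H_w(\Gamma*\tau)(y)|\leq Cm_wr_w\eps^{1-N}\leq C\eps r_w\leq\theta H_w .
\end{equation}
With Lemma \ref{split}(iii), this completes the proof of (c) for all $w\in W_n$. By (c),
\[
\sum_{z\in W_n\setminus\{w\}}|G[\tau_z]|\leq C\theta\eta H_w\leq\theta H_w\quad\text{in }D_w .
\]
Combining this with \eqref{self} and Lemma \ref{split}(iii), we obtain (d), with a constant depending only on $N$.

\textit{Step 4: the new radii.} The function $u_{n+1}-m_{wi}\Gamma(\cdot-x_{wi})$ is $C^1$ near $x_{wi}$. By (d) and Lemma \ref{split}(iii), condition \eqref{radius} for $r_{wi}=\lambda'r_w$ reads
\begin{equation}\label{new}
\mu_i\big(\Gamma(\kappa\theta)-\Gamma(\lambda')\big)=t_w+O(\theta),
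\end{equation}
where the right side does not depend on $\lambda'$. By \eqref{t} it lies between $t_w/2$ and $2t_w$. So there is a unique solution $\lambda'\in(0,\kappa\theta)$.

If $N\geq3$, comparison with \eqref{level} gives $\lambda'\asymp\lambda_w$, because $M\mu_i\asymp1$. If $N=2$, we use $M\mu_i=1+O(\eta)$ and \eqref{lambda} to get
\[
\log\frac{\kappa\theta}{\lambda'}=(1+O(\eta))\log\frac{\kappa\theta}{\lambda_w}+O(1)=\log\frac{\kappa\theta}{\lambda_w}+O(1),
\]
and again $\lambda'\asymp\lambda_w$. Finally, by \eqref{level} and \eqref{psi},
\[
r_{wi}\leq C\ell^{-1}\psi^{-1}(\theta^{N-1}m_w)\leq C\ell^{-1}\psi^{-1}(m_{wi})\leq\psi^{-1}(m_{wi}).
\]
Thus (a) holds in generation $n+1$.
\end{proof}

Relations \eqref{lambda}--\eqref{nest} now hold for all words. In particular $r_w\leq e^{-n}$ for $w\in W_n$, and
\[
\Sigma=\bigcap_n\bigcup_{w\in W_n}D_w=\bigcap_n\bigcup_{w\in W_n}\overline{D_w}
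\]
is a Cantor set in $\Omega$. It has measure zero, since $\sum_ir_{wi}^N\leq\frac12r_w^N$. Its complement in $\Ob$ is the disjoint union of the sets
\[
\Omega_0=\Ob\setminus\bigcup_{j\in W_1}D_j,\qquad\Omega_w=D_w\setminus\bigcup_iD_{wi}\quad(w\in W).
\]

Let $x\notin D_z$, and let $z'$ be a descendant of $z$. Then $|x-x_{z'}|\geq|x-x_z|/4$ by \eqref{nest}. Hence the sum of $T_{z'}(x)$ over the descendants $k$ generations below $z$ is at most $Ce^{-k}T_z(x)$. By Proposition \ref{tree}(c), $u_n$ converges locally uniformly in $\Ob\setminus\Sigma$ to a function $h$, and
\begin{equation}\label{tail}
|h-u_n|\leq C\theta\sum_{z\in W_n}T_z\qquad\text{in }\Ob\setminus\bigcup_{z\in W_n}D_z .
\end{equation}
We set $h=0$ on $\Sigma$.

\begin{lemma}\label{bounds}
Let $\eps'=\eps^{(N-1)/(N-2)}$ if $N\geq3$, and $\eps'=e^{-1/\eps}$ if $N=2$. Then $h\in C(\Ob)$, and:

(i) $c\theta H_w\leq h\leq CH_w$ in $\Omega_w$, for every $w\in W$;

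(ii) $h=v+O(\eps)$ outside $\bigcup_jB_{\eps'}(x_j)$, and $h\geq cH_j$ in $B_\eps(x_j)\setminus D_j$.
\end{lemma}

\begin{proof}
(i) Let $w\in W_n$ and $x=x_w+r_wy\in\Omega_w$. At most one $i$ satisfies $|y-y_i|<\kappa\theta$. Hence Proposition \ref{tree}(c), \eqref{sum} and \eqref{ratios} give
\[
\sum_{z\in W_{n+1}}T_z(x)\leq C\eta H_w+\max_iH_{wi}+C\ell\theta^{1+\sigma}H_w\leq C\eta H_w .
\]
By \eqref{tail}, $|h-u_{n+1}|\leq C\theta\eta H_w$ at $x$. It is therefore enough to prove (i) for $u_{n+1}$. The upper bound follows from Proposition \ref{tree}(d). For the lower bound there are three cases.

If $|y-y_i|\geq\kappa\theta$ for all $i$, then $u_{n+1}(x)/H_w\geq t_w-C\theta\geq\theta$, by (d) and \eqref{t}.

If $\ell\lambda'\leq|y-y_i|<\kappa\theta$, where $\lambda'=r_{wi}/r_w$, then (d) and \eqref{new} give
\[
u_{n+1}(x)/H_w\geq\mu_i\big(\Gamma(\ell\lambda')-\Gamma(\lambda')\big)-C\theta\geq c\theta\log\ell-C\theta\geq\theta .
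\]

If $x\in\hat D_{wi}\setminus D_{wi}$, then (b), applied to $wi$, gives
\[
u_{n+1}(x)\geq H_{wi}\big(\Gamma(2)-\Gamma(1)-\ell\eta\big)\geq c\theta H_w .
\]
This proves (i). Since $\max_{w\in W_n}H_w\to0$, it also shows that $h$ is continuous at the points of $\Sigma$.

(ii) By \eqref{tail} and \eqref{topsum}, we have $|h-u_1|\leq C\theta\max_kr_k$ outside the balls $B_\eps(x_j)$, and
\[
|h-u_1|\leq C\theta\big(T_j+\max_kr_k\big)\leq C\theta H_j\quad\text{in }B_\eps(x_j)\setminus D_j .
\]
By \eqref{sizes}, $2r_j<\eps'<\eps$ for small $\eps$. For $\eps'\leq|x-x_j|\leq\eps$, both $T_j(x)$ and $m_j(\Gamma(\eps)-\Gamma(x-x_j))$ are $O(\eps)$. So the first assertion follows from Lemma \ref{first}.

The concave function $L(s)=m_j(\Gamma(s)-\Gamma(r_j))$ satisfies $L(s)\geq cs/\theta$ at $s=2r_j$ and at $s=\eps$, by \eqref{rj} and \eqref{small}. It therefore does so in between. Now \eqref{u1} gives $u_1\geq\frac12L(2r_j)\geq cH_j$ in $B_\eps(x_j)\setminus D_j$, and the second assertion follows.
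\end{proof}

\section{Rupture Solutions}

We now choose the datum so that the densities $g_0$ and $g_w$ add up to $f(h)$. Give each factor of $X$ the weak topology of $L^q$. Then $X$ is a nonempty, compact, convex and metrizable subset of a locally convex space. Define $\mathcal T(g_0,(\varphi_w))=(\tilde g_0,(\tilde\varphi_w))$ by
\[
\tilde g_0=f(h)1_{\Omega_0},\qquad\tilde\varphi_w(y)=r_w^2H_w^{-1}\big(f(h)1_{\Omega_w}\big)(x_w+r_wy).
\]

\begin{lemma}\label{fixed}
If $\theta$ and then $\eps$ are small enough, $\mathcal T$ has a fixed point in $X$.
\end{lemma}

\begin{proof}
Proposition \ref{tree}(a) says that $H_w\geq\theta^{-2}\omega(r_w)$. By Lemma \ref{bounds}(i) and \eqref{om2},
\begin{equation}\label{phi}
0\leq\tilde\varphi_w\leq C\theta^{-\alpha}r_w^2H_w^{-\alpha-1}\leq\theta\,r_w^2\omega(r_w)^{-\alpha-1}\leq\theta .
\end{equation}
By Lemma \ref{bounds}(ii),
\[
\frac1{|Q_j|}\int_{Q_j}|\tilde g_0-f(v)|^q\leq C\eps^q+C\big(1+H_j^{-\alpha q}\big)\Big(\frac{\eps'}\eps\Big)^N .
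\]
In view of \eqref{sizes}, the right side tends to zero with $\eps$, uniformly in $j$ and in the datum. Hence $\mathcal T(X)\subset X$.

To prove continuity, take a convergent sequence of data. Below, convergence always means convergence to the object built from the limit datum. We claim that for each $n$ the centers and charges of generation $n$ converge, and that the absolutely continuous part of $\Lambda_n$ converges weakly in $L^q(\Omega)$.

This is clear for $n=1$. Suppose it holds for $n$, and let $w\in W_n$. By the compactness of $G[\cdot]$, the function $u_n-m_w\Gamma(\cdot-x_w)$ converges in $C^1$ on compact subsets of $\Omega$ which avoid the other centers of generation $n$. Hence $r_w$ and $t_w$ converge, and $e_w$ converges in $C^1(\overline{B_3})$. So $g_w$ converges weakly, and $x_{wi}$ and $m_{wi}$ converge by Lemma \ref{split}. This proves the claim.

Consider a compact subset of $\Ob$ which is disjoint from the set $\Sigma$ of the limit datum. For some $n_0$, and for all data far enough along the sequence, it stays at a fixed positive distance from the balls $D_z$ of generation $n_0$, and hence from those of all later generations. On this set the right side of \eqref{tail} tends to zero as $n\to\infty$, uniformly along the sequence. So $h$ converges uniformly there. It follows that $\tilde g_0$ and each $\tilde\varphi_w$ converge almost everywhere. They are uniformly bounded for fixed $\theta$ and $\eps$, so they converge in $L^q$.

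Thus $\mathcal T$ is continuous, and the Schauder--Tychonoff theorem applies.
\end{proof}

From now on the datum is a fixed point of $\mathcal T$. Constants denoted by $K$ may depend on everything chosen so far, but not on the word or the point under consideration. We have $g_w=f(h)1_{\Omega_w}$, and therefore
\begin{equation}\label{Ln}
\Lambda_n=f(h)1_{\Omega\setminus\bigcup_{w\in W_n}D_w}-p+\sum_{w\in W_n}m_w\delta_{x_w}.
\end{equation}

\begin{lemma}\label{compare}
For all $w$ and $i$ we have $\psi(r_w)\leq m_w\leq K\psi(r_w)$ and $r_w\leq Kr_{wi}$.
\end{lemma}

\begin{proof}
By Proposition \ref{tree}(a) and \eqref{lambda}, we only have to bound $\chi_w=\psi^{-1}(m_w)/r_w$ from above. We have
\[
\chi_{wi}\asymp\frac{\psi^{-1}(\theta^{N-1}m_w)}{\lambda_wr_w}.
\]
If $\lambda_w<\theta^{1+\sigma}$, this gives $\chi_{wi}\leq C\ell$. Otherwise \eqref{psi} gives $\chi_{wi}\leq C\theta^\sigma\chi_w\leq\chi_w$. Hence $\chi_w\leq\max\{C\ell,\max_{j\in W_1}\chi_j\}$ for all $w$.
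\end{proof}

Let $a_w=\int\varphi_w\leq C\theta$ be the fraction of charge absorbed at $w$, so that $\sum_im_{wi}=(1-a_w)m_w$. The numbers
\begin{equation}\label{pi}
\pi(D_w)=m_w\prod_{k=1}^{n-1}(1-a_{w_k})^{-1}\qquad(w\in W_n)
\end{equation}
satisfy $\sum_i\pi(D_{wi})=\pi(D_w)$. They therefore define a finite positive measure $\pi$ carried by $\Sigma$.

\begin{lemma}\label{absorb}
$\sum_{w\in W_n}m_w\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{nest}, $\Omega_w$ contains $D_w\setminus B_{3r_w/2}(x_w)$, and $h\leq CH_w$ there. Using Lemma \ref{compare} and \eqref{om1}, we find for every $i$
\[
a_w\geq c\,r_w^2H_w^{-\alpha-1}\geq\frac1K\int_{r_{wi}}^{r_w}\frac{r\,dr}{\omega(r)^{\alpha+1}} .
\]
Put $r_*=\min_{j\in W_1}r_j$. For large $n$, \eqref{pi} gives
\[
\sum_{w\in W_n}m_w\leq\pi(\Sigma)\exp\Big(-\frac1K\int_{e^{-n}}^{r_*}\frac{r\,dr}{\omega(r)^{\alpha+1}}\Big),
\]
and this tends to zero by \eqref{om2}.
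\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By Lemma \ref{bounds}, $h$ is continuous and nonnegative, and it vanishes exactly on $\Sigma$. Each $\Lambda_n$ has mass zero, so \eqref{Ln} and monotone convergence give $f(h)\in L^1(\Omega)$. By Lemma \ref{absorb}, $\Lambda_n\to f(h)-p$ in total variation. Hence $f(h)-p$ has mean zero and
\[
h=\bar v+G[f(h)-p].
\]
By \eqref{G}, the operator $G[\cdot]$ is bounded from $L^1$ to $W^{1,1}$. So $h\in W^{1,1}(\Omega)$ has average $\bar v$ and satisfies \eqref{weak}. By elliptic regularity, $h$ is smooth in $\Ob\setminus\Sigma$ and solves \eqref{main} classically there. Multiplying the equation by $(h-s)_+$ with $s>0$, we get $\int_{\{h>s\}}|\nabla h|^2\leq p\int_\Omega h$. Thus $h\in H^1(\Omega)$, and $h$ is a weak solution.

(i) Since $h\geq0$ has the same integral as $v$, Lemma \ref{bounds}(ii) gives
\[
\|h-v\|_{L^1}=2\int_\Omega(v-h)_+\leq C\eps+C(\eps'/\eps)^N ,
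\]
which is less than $\eps_0$ for small $\eps$.

(ii) Write $d=d(x)=\dist(x,\Sigma)$. For $x\in\Omega_w$, \eqref{nest} gives $\frac12\min_ir_{wi}\leq d\leq4r_w$. The two-sided bound now follows from Lemmas \ref{bounds} and \ref{compare}; on the compact set $\Omega_0$ it holds by positivity.

For $x$ close to $\Sigma$, in the ball $B_{d/2}(x)$ we have
\[
h\leq K\omega(d),\qquad|\Delta h|\leq K\omega(d)^{-\alpha}\leq K\omega(d)d^{-2}.
\]
Hence $|\nabla h(x)|\leq K\omega(d)/d$. Since $\omega(r)/r$ is decreasing, this gives the estimate for $|h(x)-h(x')|$ when $|x-x'|\leq d/2$. When $|x-x'|>d/2$, both $h(x)$ and $h(x')$ are at most $K\omega(|x-x'|)$. Away from $\Sigma$, $h$ is Lipschitz.

(iii) Let $x\in\Sigma$ and let $r$ be small. Choose $w\in W_n$ and $i$ with $x\in D_{wi}$ and $r_{wi}<r\leq r_w$. Then $n\leq\log(1/r)$. The ball $B_r(x)$ meets $\Sigma$ only inside $D_w$, and it contains the ball $D_z$ of generation $n+2$ which contains $x$. By \eqref{pi} and Lemma \ref{compare},
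\[
K^{-1}\psi(r)\leq\pi(B_r(x))\leq K\psi(r)\exp\Big(2\sum_{k=1}^{n-1}a_{w_k}\Big).
\]
The sum is at most $C\theta\log(1/r)$. If $\omega(r)/r^\beta\to\infty$, it is $o(\log(1/r))$ by \eqref{phi}. Therefore, at every $x\in\Sigma$,
\[
N-2+\gamma-C\theta\leq\liminf_{r\to0}\frac{\log\pi(B_r(x))}{\log r}\leq N-2+\gamma ,
\]
with equality on the right if $\omega(r)/r^\beta\to\infty$. Upper and lower bounds for this lower limit which hold at every point of a Borel set of positive measure also hold for the Hausdorff dimension of that set \cite[Proposition 10.1]{F}. It remains to require $C\theta\leq\eps_0$.
\end{proof}

\begin{remark}\label{variable}
The proof of Theorem \ref{T4} also works when $p$ is any function in $C^\infty(\Ob)$, and (iii) holds for each of the sets $\Sigma\cap D_j$. Choose $v$ with $\Delta v>f(v)$ on a closed ball in $\Omega$, and choose $p\geq0$ which vanishes on that ball and is large enough elsewhere. After multiplication by a constant, we obtain weak solutions of $\Delta h=h^{-\alpha}$ in a ball with the same regularity and the same dimensions of the rupture set.
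\end{remark}

\section{Prescribed Volume and Dimension}

It remains to choose $\omega$ and $v$.

\begin{lemma}\label{gauge}
For every $\gamma\in(0,\beta]$ there is an admissible $\omega$ such that $\omega(r)/r^\beta\to\infty$ as $r\to0$ and $\liminf_{r\to0}\log\omega(r)/\log r=\gamma$.
\end{lemma}

\begin{proof}
We take $\omega(r)=r^\beta\exp\Phi(\log(1/r))$, where $\Phi\geq0$ is Lipschitz, vanishes on $(-\infty,0]$ and satisfies
\[
-\frac{1-\beta}2\leq\Phi'\leq\beta-\frac\gamma2 .
\]
Then \eqref{om1} holds with $\gamma_1=\gamma/2$ and $\gamma_2=(1+\beta)/2$. The other requirements become
\[
\lim_{t\to\infty}\Phi(t)=\infty,\qquad\int_0^\infty e^{-(\alpha+1)\Phi(t)}\,dt=\infty,\qquad\limsup_{t\to\infty}\frac{\Phi(t)}t=\beta-\gamma .
\]
If $\gamma=\beta$, let $\Phi(t)=\log(1+t)/(\alpha+1)$ for $t\geq0$.

If $\gamma<\beta$, start at $t=0$ and carry out the following for $k=0,1,2,\dots$. Keep $\Phi=k$ on an interval of length at least $e^{(\alpha+1)k}$ whose right endpoint $t$ satisfies $(\beta-\gamma)t>k+1$. Then let $\Phi$ increase with slope $\beta-\gamma/2$ until $\Phi(t)=(\beta-\gamma)t$. Then let it decrease with slope $-(1-\beta)/2$ to the value $k+1$. The resulting function has the three required properties.
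\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A weak rupture solution is not constant. Taking $\phi=1$ in \eqref{weak} and using the strict form of Jensen's inequality, we get
\[
p=\frac1{|\Omega|}\int_\Omega f(h)>f(\bar h),
\]
that is, $\bar h>\xi$. Conversely, if $\bar h>\xi$, the constant $v=\bar h$ satisfies the hypotheses of Theorem \ref{T4}. Apply that theorem with the function $\omega$ given by Lemma \ref{gauge} for $\gamma=s-N+2$. The solution is H\"older continuous by (ii) and \eqref{om1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The first assertion is Theorem \ref{T4} with $v=\bar h$, $\omega(r)=r^\beta$ and $\eps_0<N-2+\beta-s$.

For the second we use hole filling. Let $d=\dist(\cdot,\Sigma)$. The set $\Sigma$ is compact and has measure zero. Since $h\leq Kd^\beta$ and $\alpha\beta=2-\beta$, we have $f(h)-p\geq K^{-1}d^{\beta-2}$ near $\Sigma$. So $J(t)=\int_{\{d<t\}}d^{\beta-2}$ is finite for small $t$. Choose $\phi\in C_c^\infty(\{d<2t\})$ with $\phi\geq0$, $\phi=1$ on $\{d<t\}$ and $|\Delta\phi|\leq Kt^{-2}$. Then \eqref{weak} gives
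\[
J(t)\leq K\int_\Omega h\Delta\phi\leq K\big(J(2t)-J(t)\big).
\]
Thus $J(t)\leq\frac K{K+1}J(2t)$, and by iteration $J(t)\leq Kt^\delta$ for some $\delta>0$. Consequently
\[
|\{d<t\}|\leq t^{2-\beta}J(t)\leq Kt^{2-\beta+\delta},
\]
which implies $\dim\Sigma\leq N-2+\beta-\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
By Fatou's lemma, an $L^1$ limit of weak solutions is a subsolution.

Conversely, let $v$ be a subsolution, and let $v_t=e^{t\Delta}v$, $t>0$, be its evolution under the Neumann heat semigroup. This function is smooth and positive in $\Ob$, and has zero normal derivative. Using the heat kernel as a test function, and then Jensen's inequality, we obtain
\[
\Delta(v_t+t)\geq e^{t\Delta}f(v)-p\geq f(v_t)-p>f(v_t+t)-p\quad\text{in }\Ob .
\]
Apply Theorem \ref{T4} to $v_t+t$, with $\omega$ given by Lemma \ref{gauge} for $\gamma=\beta$. Letting $t$ and $\eps_0$ tend to zero, we get weak solutions $h_k\to v$ in $L^1$ whose rupture sets are Cantor sets of dimension $N-2+\beta$.

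Suppose finally that $v$ is itself a weak solution. By \eqref{energy}, the sequence $h_k$ is bounded in $H^1$, so it converges weakly to $v$. Moreover
\[
\int_\Omega|\nabla h_k|^2+\frac1\alpha\int_\Omega h_k^{1-\alpha}\longrightarrow\int_\Omega|\nabla v|^2+\frac1\alpha\int_\Omega v^{1-\alpha}.
\]
Each of the two terms is lower semicontinuous, so each converges separately. Hence $h_k\to v$ strongly in $H^1(\Omega)$.
\end{proof}

\end{document}
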